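\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{conj}{Conjecture}

\begin{document}

\title[Perfect powers and cubic residues]{Perfect powers from progressions, supersingular primes and cubic residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Bennett and Siksek: if $k$ exceeds an effective absolute constant and
$$
n(n+d)\cdots(n+(k-1)d)=y^\ell
$$
with $\gcd(n,d)=1$, $yd\neq 0$ and $\ell$ prime, then $\ell\le\exp(10^k)$. We use the fact that the discriminant of an elliptic curve is a cube modulo every supersingular prime $p\equiv 1\pmod 3$. After level lowering, the counting consists of one second moment and one application of inclusion--exclusion.
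\end{abstract}
\maketitle

\section{Introduction}

The starting point for our subject is a theorem of Erd\H{o}s and Selfridge \cite{ES}.

\begin{thm}[Erd\H{o}s--Selfridge, 1975]
If $n\ge 1$ and $k\ge 2$, then $n(n+1)\cdots(n+k-1)$ is not a perfect power.
\end{thm}

Erd\H{o}s is credited with predicting the same behaviour for all long primitive arithmetic progressions.

\begin{conj}[Erd\H{o}s]
For all sufficiently large $k$, no positive integers $n,d,y$ and $\ell\ge2$ satisfy
\begin{equation}\label{main-eq}
n(n+d)\cdots(n+(k-1)d)=y^\ell,\qquad \gcd(n,d)=1.
\end{equation}
\end{conj}

For many years, results on \eqref{main-eq} required a restriction on one of the parameters. Shorey and Tijdeman \cite{ST} bounded $k$ in terms of $\ell$ and the number of prime factors of $d$, while Frey--Hellegouarch curves were used to treat small $k$ \cite{BBGH,GHP}. Bennett and Siksek \cite[Theorem 2]{BS} then bounded the exponent for every large $k$. Our purpose is to give a simpler proof of their theorem.

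\begin{thm}[Bennett--Siksek]\label{thm:main}
For some effectively computable absolute constant $k_0$, the following holds. If integers $n,d,y$, an integer $k\ge k_0$ and a prime $\ell$ satisfy \eqref{main-eq}, and $yd\ne0$, then $\ell\le\exp(10^k)$.
\end{thm}

The proof in \cite{BS} attaches to each $3$-term progression of indices a quadratic character that is biased on the primes in $(k/2,k]$. The construction splits into two cases, and involves $2$-descents and known cases of Serre's uniformity conjecture. The bias is then refuted using Roth's theorem, the Graham--Ringrose estimate, the large sieve, the repulsion of exceptional zeros and computations of Platt. An addendum to the published paper, which we describe from memory, gives a shorter ending due to Granville. It keeps the construction of the characters, uses a zero-density estimate to show that few moduli allow such a bias, and finds a triple of indices avoiding those moduli.

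Recently Pratt \cite{Pratt} treated the exponents $\ell\le(\log\log k)^{1/5}$, and Xu \cite{Xu} has proved the conjecture in full. Xu's theorem is much stronger than Theorem~\ref{thm:main}, and so gives another proof of it. For large exponents, that proof combines level lowering and a theorem of Darmon and Merel with the Kelley--Meka bound for progression-free sets, counts of elliptic curves with given trace of Frobenius, and a new inverse sieve theorem.

We need none of these analytic or combinatorial theorems. Beyond textbook facts on elliptic curves and modular forms, we quote only:
\begin{itemize}
\item modularity, Mazur's isogeny theorem and level lowering, with Kraus's effective supplement, just as in \cite{BS};
\item the solution of $u^\ell+v^\ell=2w^\ell$ by Darmon and Merel, and of $u^3+v^3=2^rw^3$ by Euler and Legendre;
\item cubic reciprocity;
\item Mertens' estimates and the prime number theorem for the fixed modulus $12$.
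\end{itemize}

Two changes account for the saving. First, we use the points of order $3$ where \cite{BS} uses points of $2$-power order. This gives a single character, the cubic residue symbol of a discriminant, with no division into cases. Second, we use the fact that this character is \emph{equal to $1$} at all the relevant primes, and hence at all their products. Periodicity alone then shows that there are few such characters, and we sieve out every prime that divides one of their moduli. Exceptional zeros never enter.

The opening of the argument belongs to Bennett and Siksek. Lemmas~\ref{lem:modular} and~\ref{lem:d}, which we reprove, are in substance from \cite[\S\S2--5]{BS}, where the second is traced back to \cite{BBGH}. The plan of passing from supersingular primes to characters, and then to a mean square, is also theirs. The link between $3$-torsion and the cube root of the discriminant is classical \cite[\S5.3]{Serre}. Lengthening a character sum by taking products of primes is a standard device in the tradition of Linnik; see for instance \cite{DK}. Our sieve is Brun's pure sieve, which Das and Pratt \cite{DP} also combine with Kraus's work, and averaging the small prime factors of the terms goes back to Erd\H{o}s. Like Xu, we end with three $\ell$-th powers in arithmetic progression. Cubic characters and sieves also appear in recent work on the exponent $\ell=3$ \cite{Cubic}; the cubes in our argument are unrelated to the exponent.

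Section~\ref{sec:modular} collects what we need from the modular method, and Section~\ref{sec:d} shows that the primes in $(k/2,k]$ divide $d$. In Section~\ref{sec:cube} we define a set $\cQ$ of primes, and show that certain products of three terms must have a factor in $\cQ$. Section~\ref{sec:count} shows that $\cQ$ is small, and Section~\ref{sec:sieve} that no small set has this property. The proof is assembled in Section~\ref{sec:proof}.

The letters $p$ and $q$ denote primes. Throughout, $k$ is assumed larger than a suitable absolute constant. This constant, all implied constants, and the rate of decay of each $o(1)$ as $k\to\infty$ are absolute and effectively computable. An explicit prime number theorem modulo $12$ may be found in \cite{RR}.

\section{Results from the Modular Method}\label{sec:modular}

Let $E/\Q$ be an elliptic curve of conductor $M$ and minimal discriminant $\Delta$, and let $\ell$ be prime. We write $M_0=M_0(E)$ for the quotient of $M$ by the product of all primes $q$ with $q\,\|\,M$ and $\ell\mid\ord_q(\Delta)$. Let $g(N)$ be the dimension of $S_2^{\mathrm{new}}(\Gamma_0(N))$, and put $\mu(N)=N\prod_{q\mid N}(1+1/q)$. The genus formula for $X_0(N)$ gives $g(N)\le\mu(N)$.

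Part (a) of the next theorem is the usual combination of Mazur's theorem \cite{Mazur}, modularity \cite{Wiles,BCDT} and Ribet's theorem \cite{Ribet}; see \cite{Siksek}. Part (b) is due to Kraus \cite[Th\'eor\`eme 4]{Kraus}.

\begin{thm}\label{thm:modular}
Suppose that $\ell>163$ and $\ell\nmid M_0$.
\begin{enumerate}
\item[(a)] The Galois module $E[\ell]$ arises from a newform $f$ of weight $2$ and level $M_0$, modulo a prime $\lambda\mid\ell$ of its coefficient field. In particular, if $p\,\|\,M$ and $p\nmid\ell M_0$, then $a_p(f)\equiv\pm(p+1)\pmod\lambda$.
\item[(b)] If $E$ has full rational $2$-torsion and $\ell$ exceeds both
$$
\Bigl(\sqrt{\mu(M_0)/6}+1\Bigr)^{2g(M_0)}\quad\text{and}\quad
\Bigl(\sqrt{\mu(\lcm(M_0,4))/6}+1\Bigr)^{2},
$$
then $E[\ell]\cong F[\ell]$ for some elliptic curve $F/\Q$ of conductor $M_0$ with full rational $2$-torsion.
\end{enumerate}
\end{thm}

We apply this only through the following lemma.

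\begin{lem}\label{lem:modular}
Suppose that $\ell>\exp(10^k)$ and that $M_0$ has no prime factor exceeding $k$.
\begin{enumerate}
\item[(i)] Every prime $p\le k$ that divides $M$ also divides $M_0$.
\item[(ii)] If $E$ has full rational $2$-torsion, then there is an elliptic curve $F/\Q$ of conductor $M_0$, with full rational $2$-torsion, such that $a_p(F)=a_p(E)$ for all $p\le k$ not dividing $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Conductor exponents are at most $8$ at $2$, at most $5$ at $3$, and at most $2$ elsewhere. So $\lcm(M_0,4)$ divides $N=2^63^3\prod_{q\le k}q^2$, and
$$
g(M_0)\le\mu(M_0)\le\mu(\lcm(M_0,4))\le\mu(N)\le kN=e^{(2+o(1))k}\le 8^k.
$$
The two numbers in Theorem~\ref{thm:modular}(b), and also $(\sqrt k+1)^{2g(M_0)}$, are therefore at most
$$
(8^{k/2}+1)^{2\cdot8^k}<\exp(10^k)<\ell.
$$

If (i) fails at $p$, then $\lambda$ divides one of the algebraic integers $p+1\pm a_p(f)$. The conjugates of $a_p(f)$ have absolute value at most $2\sqrt p$, and the coefficient field has degree at most $g(M_0)$. Hence $\ell$ divides a nonzero norm of size at most $(\sqrt k+1)^{2g(M_0)}$, which is impossible.

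For (ii), take $F$ from Theorem~\ref{thm:modular}(b). The difference $a_p(F)-a_p(E)$ is divisible by $\ell$ and has absolute value at most $4\sqrt k$, so it vanishes.
\end{proof}

We also need two equations of Fermat type. For (a) below see \cite[Chapter 15]{Mordell}; part (b) is contained in the Main Theorem of \cite{DM}.

\begin{thm}\label{thm:Fermat}
Let $u,v,w$ be nonzero integers with $\gcd(u,v)=1$. Then $u=v=\pm1$ in each of the following cases:
\begin{enumerate}
\item[(a)] \textup{(Euler, Legendre)} $u^3+v^3=2^rw^3$ for some integer $r\ge0$;
\item[(b)] \textup{(Darmon--Merel)} $u^\ell+v^\ell=2w^\ell$ for some odd prime $\ell$.
\end{enumerate}
\end{thm}

\section{The Primes $k/2<p\le k$}\label{sec:d}

From now on we suppose, for a contradiction, that \eqref{main-eq} holds with $yd\ne0$ and with $\ell>\exp(10^k)$ prime. Write $x_i=n+id$ for $i\in\Z$. The \emph{terms} $x_0,\dots,x_{k-1}$ are nonzero.

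A prime dividing $d$ divides no $x_i$. If $q\nmid d$, then the indices $i$ with $q\mid x_i$ form one residue class modulo $q$. In particular, a prime $q>k$ divides at most one term, and so
\begin{equation}\label{eq:large}
\ell\mid\ord_q(x_i)\qquad(q>k,\ 0\le i<k).
\end{equation}

\begin{lem}\label{lem:d}
Every prime $p$ with $k/2<p\le k$ divides $d$.
\end{lem}

\begin{proof}
If $p\nmid d$, then $p$ divides either one or two terms. If it divides two, call them $x_i$ and $x_{i+p}$, and put $h=p$. If it divides just one, choose $0\le i\le k-3$ so that this term is among $x_i,x_{i+1},x_{i+2}$, and put $h=2$. In both cases set
$$
A=x_ix_{i+h},\qquad B=x_{i+1}x_{i+h-1},\qquad \kappa=h-1.
$$
Then $B-A=\kappa d^2$, so the model
$$
E:\ Y^2=X(X^2+2\kappa dX-\kappa A)
$$
has discriminant $64\kappa^3A^2B$ and $c_4=16\kappa(4B-A)$.

Let $q$ be either $p$ or a prime exceeding $k$. Then $q\nmid2\kappa$, and $q$ divides at most one of $A$ and $B$. Thus the model is minimal at $q$, with multiplicative reduction if $q\mid AB$ and good reduction otherwise. By \eqref{main-eq}, both $\ord_q(A)$ and $\ord_q(B)$ are multiples of $\ell$, so $q\nmid M_0$. But $p\mid AB$, so $p\mid M$. This contradicts Lemma~\ref{lem:modular}(i).
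\end{proof}

\section{Supersingular Primes and Cubic Residues}\label{sec:cube}

We introduce three sets, which depend on $k$ alone:
\begin{itemize}
\item $\cP$ is the set of primes $p\equiv7\pmod{12}$ with $k/2<p\le k$;
\item $\cD$ is the set of cubefree positive integers $D\le k^9$ that are nonzero cubes modulo every $p\in\cP$;
\item $\cQ$ consists of $2$, $3$ and all prime factors of members of $\cD$.
\end{itemize}
For $i\in\Z$, put
$$
z_i=x_i\,x_{i+6}\,x_{i+12}\qquad\text{and}\qquad R_i=\prod_{q\le k,\ q\mid z_i}q.
$$
The spacing $6$ allows $z_i$ to be coprime to $6$.

\begin{prop}\label{prop:cube}
If $0\le i\le k-13$ and $R_i\le k^4$, then $z_i$ has a prime factor in $\cQ$.
\end{prop}

The proof rests on the following fact.

\begin{lem}\label{lem:cube}
Let $p\equiv1\pmod3$, and let $F/\F_p$ be an elliptic curve with $a_p(F)=0$. Then the discriminant of any Weierstrass model of $F$ is a cube in $\F_p$.
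\end{lem}

\begin{proof}
A change of model multiplies the discriminant $\Delta$ by a twelfth power, so we may take the model $Y^2=X^3+aX+b$. The Frobenius endomorphism $\varphi$ satisfies $\varphi^2=-p$, and hence $\varphi^2$ acts as $-1$ on $F[3]$. The $X$-coordinates $\xi_1,\dots,\xi_4$ of the points of order $3$ therefore lie in $\F_{p^2}$. They are the roots of $3X^4+6aX^2+12bX-a^2$, and the resolvent cubic of this quartic gives
$$
\bigl(2a-3(\xi_1\xi_2+\xi_3\xi_4)\bigr)^3=-16(4a^3+27b^2)=\Delta.
$$
So $T^3-\Delta$ has a root in $\F_{p^2}$. It is thus reducible over $\F_p$, and has a root there.
\end{proof}

For integers $a,b$ with $ab(a+b)\ne0$, the model
$$
E_{a,b}:\ Y^2=X(X-a)(X+b)
$$
has discriminant $16\bigl(ab(a+b)\bigr)^2$ and $c_4=16(a^2+ab+b^2)$. It is minimal at every odd prime $q\nmid\gcd(a,b)$, where the reduction is multiplicative if $q\mid ab(a+b)$ and good otherwise. At an odd prime $q\,\|\,\gcd(a,b)$ the reduction is additive, since $E_{a,b}$ is the quadratic twist by $q$ of $E_{a/q,b/q}$.

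\begin{proof}[Proof of Proposition~\ref{prop:cube}]
Suppose that $z_i$ has no prime factor in $\cQ$. Then $x_i$, $x_{i+6}$ and $x_{i+12}$ are coprime to $6$, and hence pairwise coprime. They satisfy
\begin{equation}\label{eq:AP}
x_i+x_{i+12}=2x_{i+6}.
\end{equation}
Let $E=E_{x_i,x_{i+12}}$, a model with discriminant $64z_i^2$. The odd part of $M_0(E)$ is
$$
S=\prod_{q\,:\ \ell\,\nmid\,\ord_q(z_i)}q,
$$
and $S\mid R_i$ by \eqref{eq:large}. We shall show that $S=1$.

Let $F$ be the curve given by Lemma~\ref{lem:modular}(ii). Having full rational $2$-torsion, it has a model $E_{a,b}$ with $\gcd(a,b)$ squarefree. Put $c=a+b$. The odd part of the conductor of $F$ is the squarefree number $S$. It follows that $\gcd(a,b)\mid2$, and that the odd primes dividing $abc$ are exactly those dividing $S$.

Let $p\in\cP$. By Lemma~\ref{lem:d} we have $p\mid d$ and $p\nmid n$, so $E$ has good reduction $Y^2=X^3-n^2X$ at $p$. The right-hand side is an odd function of $X$, and $-1$ is not a square modulo $p$, so $a_p(E)=0$. Hence $p\nmid abc$ and $a_p(F)=0$. By Lemma~\ref{lem:cube}, $16(abc)^2$ is a nonzero cube modulo $p$.

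Write $16(abc)^2=Dt^3$, with $D$ and $t$ positive integers and $D$ cubefree. Then $D$ is a nonzero cube modulo every $p\in\cP$, and
$$
D\le(2S)^2\le4k^8\le k^9.
$$
Thus $D\in\cD$. An odd prime factor of $D$ would lie in $\cQ$ and divide $z_i$, so there is none. In other words, $3\mid\ord_q(abc)$ for every odd prime $q$.

After division by $\gcd(a,b)$, the integers $a,b,c$ become pairwise coprime, with exactly one of them even. The two odd ones are then cubes, and the even one is a power of $2$ times a cube. By Theorem~\ref{thm:Fermat}(a), their absolute values are $1$, $1$ and $2$. So $abc$ has no odd prime factor, and $S=1$.

As $\ell$ is odd, it follows that $z_i$ is an $\ell$-th power, and so are its pairwise coprime factors $x_i$, $x_{i+6}$ and $x_{i+12}$. Applying Theorem~\ref{thm:Fermat}(b) to \eqref{eq:AP} gives $x_i=x_{i+12}$, contrary to $d\ne0$.
\end{proof}

\section{A Second Moment of Cubic Characters}\label{sec:count}

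\begin{prop}\label{prop:count}
We have $\#\cQ\le(\log k)^{40}$.
\end{prop}

\begin{proof}
Let $\omega$ be a primitive cube root of unity. For $D\in\cD$ and $\alpha\in\Z[\omega]$, let $\chi_D(\alpha)$ be the cubic residue symbol $(D/\alpha)_3$ if $\alpha$ is coprime to $3D$, and $0$ otherwise. By cubic reciprocity and its supplements \cite[Chapter 9]{IR}, $\chi_D$ is a multiplicative character of $\Z[\omega]$ modulo $9D$. If $D\ne D'$, then $D/D'$ is not a cube in $\Q(\omega)$, and so is a cubic non-residue modulo infinitely many primes of that field. Hence $\chi_D\overline{\chi_{D'}}$ is a nonprincipal character modulo $m=9DD'\le9k^{18}$.

Consider the box
$$
\cB=\{u+v\omega\ :\ u,v\in\Z,\ |u|,|v|\le2k^{19}\}.
$$
A nonprincipal character modulo $m$ sums to zero over any $m\times m$ square of pairs $(u,v)$, and disjoint squares of this kind fill all but $O(mk^{19})$ points of $\cB$. Therefore
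$$
\sum_{\alpha\in\cB}\chi_D(\alpha)\overline{\chi_{D'}(\alpha)}\ll
\begin{cases}k^{37}&\text{if }D\ne D',\\ k^{38}&\text{if }D=D'.\end{cases}
$$

For each $p\in\cP$, choose a prime $\pi_p\in\Z[\omega]$ of norm $p$. Its residue field is $\F_p$, so $\chi_D(\pi_p)=1$ for every $D\in\cD$. A product of $38$ distinct $\pi_p$ has absolute value at most $k^{19}$, and so lies in $\cB$. These products are all different, and every $\chi_D$ takes the value $1$ at each of them. Writing $T=\#\cD$, we obtain
$$
\binom{\#\cP}{38}T^2\le\sum_{\alpha\in\cB}\Bigl|\sum_{D\in\cD}\chi_D(\alpha)\Bigr|^2\ll k^{38}T+k^{37}T^2.
$$
Since $\#\cP\gg k/\log k$, the binomial coefficient is $\gg k^{38}/(\log k)^{38}$. For large $k$ the last term can be absorbed on the left, giving $T\ll(\log k)^{38}$. Each $D\in\cD$ has $O(\log k)$ prime factors, so $\#\cQ\ll(\log k)^{39}$.
\end{proof}

\section{Sieving Out a Small Set of Primes}\label{sec:sieve}

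This section uses nothing about the progression except that $\gcd(n,d)=1$.

\begin{prop}\label{prop:sieve}
Let $\cQ$ be any set of at most $(\log k)^{40}$ primes. Then there is an index $0\le i\le k-13$ such that $R_i\le k^4$ and $z_i$ has no prime factor in $\cQ$.
\end{prop}

Call $i\in\Z$ a \emph{survivor} if no prime of $\cQ$ divides $z_i$. The condition $q\mid z_i$ holds on $\nu(q)$ residue classes of $i$ modulo $q$, where $\nu(q)\le3$ for all $q$ and $\nu(2),\nu(3)\le1$. Put $L=\log\log k$. The members of $\cQ$ exceeding $(\log k)^{40}$ have reciprocal sum at most $1$, so Mertens' estimate gives
$$
\sigma:=\sum_{q\in\cQ}\frac{\nu(q)}q\le3\log L+O(1),\qquad
V:=\prod_{q\in\cQ}\Bigl(1-\frac{\nu(q)}q\Bigr)\gg e^{-\sigma}\gg L^{-3}.
$$
Set $Z=\exp(\sqrt{\log k})$.

\begin{lem}\label{lem:Brun}
Let $I$ be an arithmetic progression of $N\ge Z$ integers, whose common difference has no prime factor in $\cQ$. Then $I$ contains $(1+o(1))VN$ survivors, uniformly in $I$.
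\end{lem}

\begin{proof}
Let $m=\lceil L\rceil$, and let $s_j$ denote the $j$-th elementary symmetric polynomial. For $t=(t_q)\in[0,1]^{\cQ}$, truncated inclusion--exclusion (the Bonferroni inequalities) gives
\begin{equation}\label{eq:Bonf}
\Bigl|\prod_{q\in\cQ}(1-t_q)-\sum_{j=0}^{m-1}(-1)^js_j(t)\Bigr|\le s_m(t).
\end{equation}
Let $t^{(i)}_q$ be $1$ if $q\mid z_i$ and $0$ otherwise, and let $\bar t_q=\nu(q)/q$. By the Chinese remainder theorem,
$$
\Bigl|\sum_{i\in I}s_j(t^{(i)})-Ns_j(\bar t)\Bigr|\le(3\,\#\cQ)^j.
$$
Sum \eqref{eq:Bonf} over the vectors $t^{(i)}$ with $i\in I$, and compare with \eqref{eq:Bonf} for $\bar t$. We find that the number of survivors in $I$ differs from $VN$ by at most
$$
2Ns_m(\bar t)+(3\,\#\cQ+1)^m.
$$
For large $k$ we have
$$
s_m(\bar t)\le\frac{\sigma^m}{m!}\le\Bigl(\frac{e\sigma}m\Bigr)^m\le e^{-m}\le\frac1{\log k}
$$
and $(3\,\#\cQ+1)^m\le\exp(O(L^2))\le Z/\log k$. The error is thus at most $3N/\log k=o(VN)$.
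\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sieve}]
Let $J$ be the set of survivors in $[0,k-13]$, so that $\#J=(1+o(1))Vk$ by Lemma~\ref{lem:Brun}. For $q\le k$, let $J_q=\{i\in J: q\mid z_i\}$. This set is empty if $q\in\cQ$. Otherwise it is covered by at most three progressions of difference $q$ and length $\lceil k/q\rceil$. Hence $\#J_q\le6k/q$ in all cases, and Lemma~\ref{lem:Brun} gives $\#J_q\le(3+o(1))Vk/q$ when $q\le k/Z$. From $\sum_{q\le x}(\log q)/q=\log x+O(1)$ we deduce that
$$
\sum_{i\in J}\log R_i=\sum_{q\le k}\#J_q\,\log q\le(3+o(1))Vk\log k+O(k\log Z).
$$
Now $\log Z=\sqrt{\log k}=o(V\log k)$. So the mean of $\log R_i$ over $J$ is at most $(3+o(1))\log k$, and some $i\in J$ has $R_i\le k^4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Each assumption that $k$ is large has been an effective lower bound, independent of $n$, $d$, $y$ and $\ell$. Let $k_0$ be the largest of these bounds. Suppose that \eqref{main-eq} has a solution with $k\ge k_0$, $yd\ne0$ and $\ell>\exp(10^k)$ prime. By Proposition~\ref{prop:count}, we may apply Proposition~\ref{prop:sieve} to the set $\cQ$ of Section~\ref{sec:cube}. This gives an index $0\le i\le k-13$ for which $R_i\le k^4$ and $z_i$ has no prime factor in $\cQ$, contradicting Proposition~\ref{prop:cube}. \qed

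\section{Concluding Remarks}

Equation \eqref{main-eq} was used only through \eqref{eq:large} and Lemma~\ref{lem:d}, and the latter was needed for just $\gg k/\log k$ primes $p\equiv7\pmod{12}$. Fix $1/2\le\tau<1$. If we restrict $\cP$ and Lemma~\ref{lem:d} to $(\tau k,k]$, the same proof applies with $y^\ell$ replaced by $by^\ell$, for any nonzero integer $b$ without prime factors above $\tau k$. The constant $k_0$ then depends on $\tau$. The range $\tau<1/2$ is noted in \cite{BS}, and a far more general result is \cite[Theorem 1.2]{Xu}.

The hypothesis $\ell>\exp(10^k)$ is needed in Lemma~\ref{lem:modular}, where the level may be exponentially large in $k$. Our argument gives no information on small exponents, for which we refer to \cite{Pratt,Xu}.

\end{document}
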